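\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\pole}{pole}
\DeclareMathOperator{\ord}{ord}

\title[Syzygies of products of projective lines]{Kernel bundles, sharp vanishing and \\ the Betti tables of products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

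\begin{abstract}\noindent
We determine exactly which graded Betti numbers of $(\P^1)^n$, embedded by $\cO(d_1,\ldots,d_n)$ with $2\le d_1\le\cdots\le d_n$, are nonzero in characteristic zero. The answer holds for every number of factors, in every row of the Betti table, and for a range of twists. It settles, for products of lines, the counterpart of the Ein--Lazarsfeld conjecture on Veronese syzygies. In particular, for $n\geq2$, property $N_p$ holds if and only if $p\le 2d_1+2d_2-3$. The main step is a vanishing theorem for tensor powers of the kernel bundle on a product $\P^1\times Y$, proved by estimating the pole of one rational function on the line.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety, embedded by a very ample line bundle $L$, and let $B$ be a second line bundle. The Koszul group $K_{p,q}(X,B;L)$ is the space of minimal $p$-th syzygies of degree $p+q$ of the module $\bigoplus_m H^0(X,B\otimes L^m)$ over $\operatorname{Sym}H^0(X,L)$. Its dimension is the entry in column $p$ and row $q$ of the \emph{Betti table}. A basic problem is to decide which entries are nonzero.

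The model case is $X=\P^n$, $L=\cO(d)$ and $B=\cO(b)$. For $b\ge0$ and $d\ge b+q+1$, Ein and Lazarsfeld~\cite{EL} conjecture that $K_{p,q}\neq0$ precisely when
\begin{equation}\label{eq:EL}
\binom{d+q}{q}-\binom{d-b-1}{q}\ \le\ p+q\ \le\ \binom{d+n}{n}-1-\binom{d+n-q}{n-q}+\binom{n+b}{n-q}.
\end{equation}
Nonvanishing in this range is known~\cite{EL,EEL}; the difficulty lies in the vanishing outside it. For $q=2$ and $b=0$, the lower bound amounts to the conjecture of Ottaviani and Paoletti~\cite{OP} that Veronese embeddings satisfy property $N_{3d-3}$. See~\cite{Vu,V4} for proofs of the latter when $d=3,4$.

This paper solves the same problem for products of lines. Put
\[
X=(\P^1)^n,\qquad L=\cO(d_1,\ldots,d_n),\qquad B=\cO(b_1,\ldots,b_n),\qquad r=\prod_{i=1}^n(d_i+1)-1,
\]
and assume that
\begin{equation}\label{eq:hyp}
0\le b_1\le\cdots\le b_n,\qquad 2\le d_1-b_1\le\cdots\le d_n-b_n.
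\end{equation}
For $B=\cO_X$, this just says that the degrees are at least $2$ and are listed in increasing order. The results are as follows.

\begin{enumerate}
\item[(a)] (Theorem~\ref{thm:main}) For $0\le q\le n$, the group $K_{p,q}(X,B;L)$ is nonzero if and only if
\begin{equation}\label{eq:main}
\prod_{i=1}^q(d_i+1)-\prod_{i=1}^q(d_i-b_i-1)\ \le\ p+q\ \le\ r-\prod_{i=1}^{n-q}(d_i+1)+\prod_{i=1}^{n-q}(b_i+1).
\end{equation}
All other rows vanish. The degrees need not be large in comparison with $n$ or $q$.
\item[(b)] (Corollary~\ref{cor:Np}) For $n\ge2$, the line bundle $L$ satisfies property $N_p$ if and only if
\[p\le 2d_1+2d_2-3.\]
\item[(c)] (Theorem~\ref{thm:tensor}) The vanishing theorem behind both bounds in~\eqref{eq:main} holds for the full tensor powers of the kernel bundle of $L$, and hence for all its Schur functors.
\item[(d)] (Theorem~\ref{thm:step}) Statement (c) comes from a general result, which turns vanishing on an arbitrary smooth projective variety $Y$ into vanishing on $\P^1\times Y$.
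\end{enumerate}

These results relate to earlier work in the following way.

\begin{enumerate}
\item[(e)] For $n=2$, statement (b) is due to Gallego and Purnaprajna~\cite{GP}. On $\P^1\times\P^1$, the shape of the Betti table is accessible through duality and the vanishing theorems of Green~\cite{G1,G2}; see~\cite{CCDL,BCEGLY} for much finer information. These tools do not locate the beginnings of the rows $2\le q\le n-1$, which are present as soon as $n\ge3$.
\item[(f)] For arbitrary $n$, Hering, Schenck and Smith~\cite{HSS} proved property $N_{d_1}$, and Bruns, Conca and R\"omer~\cite{BCR} improved this to $N_{d_1+1}$ in characteristic zero. Their results apply to all products of projective spaces.
\item[(g)] Raicu~\cite{Ra} reduced the asymptotic vanishing of syzygies to products of projective spaces, and Park~\cite{Pa} proved it by filtering kernel bundles. This gives the order of magnitude of the lower bound in~\eqref{eq:main}. Such a filtration also yields the upper bound when $B=\cO_X$. It misses the lower bound by a factor of about $q$ when the degrees are large and equal (Remark~\ref{rem:filtration}). Closing this gap is the main work of the paper.
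\item[(h)] The nonvanishing half of (a) is a product version of the construction of Ein and Lazarsfeld~\cite{EL}. A short proof is included for completeness.
\end{enumerate}

Conjecture~\eqref{eq:EL} for $\P^n$ itself is not proved here. Factors of degree one are not treated either; for Segre embeddings, see~\cite{Ru,ORS}. Both points are discussed in Section~\ref{sec:further}.

\section{Preliminaries}

\subsection{Conventions and notations}
The base field is $\C$. Empty products equal $1$, and $(\P^1)^0$ is a point. On a product of varieties, pullbacks from the factors are usually left implicit. We write $L^m$ for tensor powers of a line bundle. A very ample line bundle $L$ satisfies \emph{property $N_p$} if $K_{i,q}(X,\cO_X;L)=0$ for all $i\le p$ and $q\ge2$.

\subsection{Kernel bundles and Koszul groups}
Let $L$ be globally generated, with $V=H^0(X,L)$ of dimension $r+1$. The \emph{kernel bundle} $M=M_L$ is defined by
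\[
0\to M\to V\otimes\cO_X\to L\to0.
\]
It has rank $r$ and determinant $L^{-1}$. The group $K_{p,q}(X,B;L)$ is the middle cohomology of the Koszul complex
\[
\wedge^{p+1}V\otimes H^0(B\otimes L^{q-1})\to\wedge^{p}V\otimes H^0(B\otimes L^{q})\to\wedge^{p-1}V\otimes H^0(B\otimes L^{q+1}).
\]
The next two lemmas are standard~\cite{G1,EL}.

\begin{lemma}\label{lem:koszul}
Let $X=(\P^1)^n$, $L=\cO(d_1,\ldots,d_n)$ and $B=\cO(b_1,\ldots,b_n)$, with $0\le b_i\le d_i-2$. Put $B^\dagger=\cO(d_1-b_1-2,\ldots,d_n-b_n-2)$. For $k,q\ge0$,
\[
K_{k-q,q}(X,B;L)\cong H^q(X,\wedge^kM\otimes B)\cong H^{n-q}(X,\wedge^{r-k}M\otimes B^\dagger)^*.
\]
The rows $q<0$ and $q>n$ vanish.
\end{lemma}
\begin{proof}
Tensor the exact sequence
\[
0\to\wedge^kM\to\wedge^kV\otimes\cO_X\to\wedge^{k-1}V\otimes L\to\cdots\to L^k\to0
\]
by $B$. The bundles $B\otimes L^m$ have no higher cohomology for $m\ge0$, and no sections for $m<0$. This gives the first isomorphism and the last assertion. The second isomorphism is Serre duality, since $(\wedge^kM)^*\cong\wedge^{r-k}M\otimes L$ and $B^\dagger=\omega_X\otimes L\otimes B^{-1}$.
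\end{proof}

\begin{lemma}\label{lem:sections}
Let $D$ be a line bundle with $H^0(L\otimes D^{-1})\ne0$. Then $H^0(\wedge^jM_L\otimes D)\ne0$ for $0\le j<h^0(D)$.
\end{lemma}
\begin{proof}
Choose a nonzero section $t$ of $L\otimes D^{-1}$, and linearly independent sections $g_0,\ldots,g_j$ of~$D$. The element
\[
\sum_{i=0}^j(-1)^i\,(tg_0\wedge\cdots\wedge\widehat{tg_i}\wedge\cdots\wedge tg_j)\otimes g_i\ \in\ \wedge^jV\otimes H^0(D)
\]
is a nonzero Koszul cycle, and hence a nonzero section of $\wedge^jM_L\otimes D$.
\end{proof}

\subsection{A numerical function}\label{subsec:T}
Fix integers $w\ge0$ and $0\le\tau<v$. For integers $c\ge0$ and $\theta$, define
\begin{equation}\label{eq:T}
T(c,\theta)=(c+1)(wv+\tau)-w+(\theta-wc)(v-\tau).
\end{equation}

\begin{lemma}\label{lem:T}
The function $T$ has the following properties.
\begin{enumerate}
\item[(i)] $T(c,\theta+j)\ge T(c,\theta)+j$ for $j\ge0$.
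\item[(ii)] $T(c,\theta)+w+T(c',\theta')=T(c+c'+1,\ \theta+w+\theta')$.
\item[(iii)] If $\mu\ge c(w+1)$ and $s\ge\tau+(w+\mu)(v-1)$, then $s+\mu\ge T(c,\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $v-\tau\ge1$, and (ii) is immediate from~\eqref{eq:T}. Part (iii) follows from
\[
\tau+(w+\mu)(v-1)+\mu-T(c,\mu)=\bigl(\mu-c(w+1)\bigr)\tau.\qedhere
\]
\end{proof}

\section{Vanishing on a product with a line}\label{sec:step}

\subsection{The statement}
Let $Y$ be a smooth projective variety, and let $A$ be a globally generated line bundle on $Y$. Put $W=H^0(Y,A)$, and write $E=M_A$ for its kernel bundle, so that
\begin{equation}\label{eq:E}
0\to E\to W\otimes\cO_Y\to A\to0.
\end{equation}
Let $C$ be another line bundle on $Y$. Fix $d\ge1$, and let $M$ be the kernel bundle of $\cO(d)\boxtimes A$ on $\P^1\times Y$.

\begin{theorem}\label{thm:step}
Let $q\ge1$, $k\geq0$, $w\ge0$ and $0\le\tau<v$ be integers. Assume that for all $u\ge0$,
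\begin{enumerate}
\item[(H1)] $H^j(Y,E^{\otimes m}\otimes A^u\otimes C)=0$ for $j\ge q$ and $0\le m\le k$;
\item[(H2)] $H^{q-1}(Y,E^{\otimes m}\otimes A^u\otimes C)=0$ for $0\le m<\tau+(w+u)(v-1)$.
\end{enumerate}
If $e\in\Z$ and
\[
H^q\bigl(\P^1\times Y,\ M^{\otimes k}\otimes(\cO(e-2)\boxtimes C)\bigr)\ne0,
\]
then $k\ge T(d,e)$.
\end{theorem}

The proof takes up the rest of this section, and the hypotheses of the theorem, including the nonvanishing, are in force throughout. From the nonzero cohomology group we extract a rational function on $\P^1$ with a pole of order at least $e$ at the origin. We then show that a pole of high order requires many tensor factors. The way the factors are sorted into layers by order of vanishing is in the spirit of the differential Horace method~\cite{AH}.

\subsection{From cohomology classes to rational functions}
Let $\pi\colon\P^1\times Y\to\P^1$ be the projection, and put $\cR=R^{q-1}\pi_*(M^{\otimes k}\otimes C)$. On each fibre of $\pi$, the bundle $M$ is the direct sum of $E$ and a trivial bundle. So (H1) gives $R^q\pi_*(M^{\otimes k}\otimes C)=0$. By the Leray spectral sequence, $H^1(\P^1,\cR(e-2))\ne0$. Serre duality on $\P^1$ now provides a nonzero homomorphism
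\[
\Phi\colon\cR\to\cO_{\P^1}(-e\cdot\infty).
\]

Let $x$ be the affine coordinate on $\P^1$, and put $\F=\C(x)$. Using a second variable $y$, identify the space of sections of $\cO(d)\boxtimes A$ with $\C[y]_{\le d}\otimes W$. The evaluation map substitutes $x$ for $y$, and evaluates $W$ on $Y$. Let $P\in\F[y]_{\le d}$ have coefficients that are regular on a nonempty open set $\Omega\subset\P^1$, which may contain $\infty$. Over $\Omega\times Y$, the rule $g\mapsto P\otimes g$ defines a morphism $E\to M$. If $P|_{y=x}=0$, this extends to a morphism $W\otimes\cO\to M$. Over the generic point of $\P^1$, these morphisms give a decomposition
\begin{equation}\label{eq:split}
M=(1\otimes E)\oplus\bigoplus_{a=0}^{d-1}\bigl(y^a(y-x)\otimes W\otimes\cO\bigr).
\end{equation}

Write $[k]=\{1,\ldots,k\}$. For $S\subseteq[k]$, put
\[
H_S=H^{q-1}(Y,E_1\otimes\cdots\otimes E_k\otimes C),\qquad
E_i=\begin{cases}E&\text{if }i\in S,\\ W\otimes\cO_Y&\text{if }i\notin S.\end{cases}
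\]
For $I\subseteq S$, the inclusion in~\eqref{eq:E} induces a map $H_S\to H_I$. Call a tuple $P=(P_1,\ldots,P_k)$ of elements of $\F[y]_{\le d}$ \emph{$S$-admissible} if $P_i|_{y=x}=0$ for every $i\notin S$. Such a tuple defines morphisms $E_i\to M$. Taking their tensor product with $C$, applying $R^{q-1}\pi_*$ and composing with $\Phi$, we obtain a $\C$-linear map
\[
\Phi_S(P)\colon H_S\to\F.
\]
The following properties are immediate from the construction.
\begin{enumerate}
\item[(P1)] The map $\Phi_S(P)$ is $\F$-multilinear in $P_1,\ldots,P_k$.
\item[(P2)] If $I\subseteq S$ and $P$ is $I$-admissible, then $\Phi_S(P)$ is the composite of $H_S\to H_I$ with $\Phi_I(P)$.
\item[(P3)] If the coefficients of all the $P_i$ are regular on $\Omega$, then the values of $\Phi_S(P)$ are sections of $\cO(-e\cdot\infty)$ over $\Omega$.
\end{enumerate}
Moreover, $\Phi$ is nonzero at the generic point, because its target is torsion-free. By~\eqref{eq:split}, at least one of the maps $\Phi_S(P)$ is therefore nonzero.

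For a $\C$-linear map $\varphi\colon H\to\F$ on a finite-dimensional vector space, define
\[
\pole(\varphi)=\max_{h\in H}\bigl(-\ord_{x=0}\varphi(h)\bigr)\in\Z\cup\{-\infty\}.
\]
Negative values are allowed, and $\pole(\varphi)=-\infty$ exactly when $\varphi=0$.

\subsection{The leading term}
Call $\alpha\in\{0,\ldots,d\}^k$ \emph{active} if $\Phi_S(P)\ne0$ for some $S$ and some $S$-admissible $P$ with $y^{\alpha_i}\mid P_i$ for all $i$. We have just seen that the zero vector is active. Define the \emph{layers} of $\alpha$ by
\[
J_a=\{i\in[k]:\alpha_i=a\},\qquad 0\le a\le d.
\]
Fix from now on an active $\alpha$ for which $(|J_0|,\ldots,|J_d|)$ is lexicographically smallest, and put
\[N_c=|J_0|+\cdots+|J_{c-1}|,\qquad N_0=0.\]

\begin{lemma}\label{lem:lex}
Let $0\le c\le d$, and let $P$ be $S$-admissible, with $y^{\min(\alpha_i,c)}\mid P_i$ for all $i$. If $y^{\alpha_j+1}\mid P_j$ for some $j$ with $\alpha_j<c$, then $\Phi_S(P)=0$.
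\end{lemma}
\begin{proof}
Set $\beta_j=\alpha_j+1$, and $\beta_i=\min(\alpha_i,c)$ for $i\ne j$. The layers of $\beta$ with index less than $\alpha_j$ agree with those of $\alpha$. Its layer with index $\alpha_j$ has one element fewer. By the choice of $\alpha$, the vector $\beta$ is not active.
\end{proof}

For $0\le c\le d$, a \emph{test of level $c$} is a pair $(I,P)$, where $I\subseteq J_c\cup\cdots\cup J_d$ and
\begin{equation}\label{eq:test}
P_i=\begin{cases}
y^{\alpha_i}(1-y/x)&\text{if }\alpha_i<c,\\
y^c&\text{if }i\in I,\\
y^c(y-x)Q_i&\text{if }\alpha_i\ge c\text{ and }i\notin I,
\end{cases}
\end{equation}
for some $Q_i\in\C[x,y]$ with $\deg_yQ_i<d-c$. The tuple $P$ is then $I$-admissible.

\begin{lemma}\label{lem:pole}
The test $(J_d,P^0)$ of level $d$ satisfies $\pole\Phi_{J_d}(P^0)\ge e$.
\end{lemma}
\begin{proof}
Here $P_i^0=y^{\alpha_i}(1-y/x)$ if $\alpha_i<d$, and $P_i^0=y^d$ if $\alpha_i=d$. Choose $S$ and $P$ which show that $\alpha$ is active. For $i\in J_d$, the polynomial $P_i$ is a nonzero $\F$-multiple of $y^d$. It does not vanish at $y=x$, so $J_d\subseteq S$. For $i\notin J_d$, write
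\[P_i=\gamma_iP_i^0+P_i',\qquad\gamma_i\in\F,\quad y^{\alpha_i+1}\mid P_i'.\]
Since $P_i^0$ vanishes at $y=x$, every tuple in the resulting multilinear expansion of $\Phi_S(P)$ is $S$-admissible. By Lemma~\ref{lem:lex}, all terms involving some $P_i'$ vanish. Hence $\Phi_S(P^0)\ne0$, and $\Phi_{J_d}(P^0)\ne0$ by (P2).

The coefficients of $P^0$ are regular on $\P^1\setminus\{0\}$. By (P3), a nonzero value of $\Phi_{J_d}(P^0)$ is regular away from $0$ and $\infty$, and has order at least $e$ at $\infty$. Its order at $0$ is therefore at most $-e$.
\end{proof}

\subsection{A spanning lemma}
We next use (H1) and (H2) to find convenient generators of the spaces~$H_I$.

\begin{lemma}\label{lem:span}
Let $S,U\subseteq[k]$ be disjoint, with $|S|<\tau+(w+|U|)(v-1)$. Then $H_S$ is spanned by the images of the spaces $H_{S\cup\{i\}}$ for $i\in U$.
\end{lemma}
\begin{proof}
For any disjoint $S,U$, define $H_{S,U}$ like $H_S$, but with $A$ in place of $W\otimes\cO_Y$ in the positions belonging to $U$. For $i\notin S\cup U$, sequence~\eqref{eq:E} and (H1) give an exact sequence
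\[
H_{S\cup\{i\},U}\to H_{S,U}\to H_{S,U\cup\{i\}}\to0.
\]
In particular, $H_{S\cup\{i\}}\to H_{S\cup\{i\},U}$ is surjective. Induction on $|U|$ now identifies $H_{S,U}$ with the quotient of $H_S$ by the images of the $H_{S\cup\{i\}}$ for $i\in U$. Finally, $H_{S,U}$ is a direct sum of copies of $H^{q-1}(E^{\otimes|S|}\otimes A^{|U|}\otimes C)$, which vanishes by (H2) under the stated inequality.
\end{proof}

Fix $0\le c\le d$ and $I\subseteq J_c\cup\cdots\cup J_d$. Consider sets $S$ with
\begin{equation}\label{eq:S}
I\subseteq S\subseteq I\cup J_0\cup\cdots\cup J_{c-1}.
\end{equation}
For such a set, put $u_a=|J_a\setminus S|$ for $0\le a<c$. For $0\le a\le c$, put
\[
\mu_a=u_a+\cdots+u_{c-1},\qquad s_a=|\{i\in S:\alpha_i\ge a\}|.
\]
Thus $\mu_c=0$ and $s_c=|I|$, and in general
\begin{equation}\label{eq:count}
s_a+\mu_a=N_c-N_a+|I|.
\end{equation}
Call $S$ \emph{dense at $a$} if
\begin{equation}\label{eq:dense}
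s_a\ge\tau+(w+\mu_a)(v-1),
\end{equation}
and \emph{dense} if this holds for all $0\le a\le c$. Enlarging $S$ within~\eqref{eq:S} preserves density at $a$.

\begin{lemma}\label{lem:dense}
If $H_I\ne0$, then $H_I$ is spanned by the images of the spaces $H_S$ with $S$ dense.
\end{lemma}
\begin{proof}
We show by descending induction on $a$ that $H_I$ is spanned by the images of those $H_S$ for which $S\subseteq I\cup J_a\cup\cdots\cup J_{c-1}$ and $S$ is dense at $a,\ldots,c$. For $a=c$, take $S=I$. This set is dense at $c$ by (H2), because $H_I\ne0$.

Now let $S\subseteq I\cup J_a\cup\cdots\cup J_{c-1}$ contain $I$, and suppose that it is dense at $a+1,\ldots,c$ but not at $a$. Put $U=(J_a\cup\cdots\cup J_{c-1})\setminus S$. Then $|S|=s_a$ and $|U|=\mu_a$. By Lemma~\ref{lem:span}, we may replace $S$ by the sets $S\cup\{i\}$ with $i\in U$. These are still dense at $a+1,\ldots,c$. Since the sets grow at each replacement, the process ends with sets that are also dense at $a$.
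\end{proof}

\subsection{Bounding the pole}

\begin{proposition}\label{prop:bound}
Let $(I,P)$ be a test of level $c$ with $\Phi_I(P)\ne0$, and let $\theta=\pole\Phi_I(P)$. Then
\[
N_c+|I|\ge T(c,\theta).
\]
\end{proposition}
\begin{proof}
We use induction on $c$. By Lemma~\ref{lem:dense} and (P2), there is a dense set $S$ with $\pole\Phi_S(P)=\theta$. Fix such an $S$, together with its numbers $u_a,\mu_a,s_a$.

We first clear denominators in some of the layers. For $0\le a\le c$, define an $S$-admissible tuple $P^{(a)}$ by
\[
P_i^{(a)}=\begin{cases}
y^{\alpha_i}&\text{if }a\le\alpha_i<c\text{ and }i\in S,\\
y^{\alpha_i}(y-x)&\text{if }a\le\alpha_i<c\text{ and }i\notin S,\\
P_i&\text{otherwise.}
\end{cases}
\]
In the first case, $P_i^{(a)}-P_i$ is divisible by $y^{\alpha_i+1}$. By Lemma~\ref{lem:lex}, this replacement does not change $\Phi_S$. In the second case, which occurs $\mu_a$ times, $P_i^{(a)}=-xP_i$. Hence $\Phi_S(P^{(a)})=(-x)^{\mu_a}\Phi_S(P)$, and
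\begin{equation}\label{eq:clear}
\pole\Phi_S(P^{(a)})=\theta-\mu_a.
\end{equation}

\smallskip
\noindent\emph{Case 1: $u_a\ge w+1$ for all $0\le a<c$.} This includes the base case $c=0$. All entries of $P^{(0)}$ lie in $\C[x,y]$. So (P3) and~\eqref{eq:clear} give $\theta\le\mu_0$. We also have $\mu_0\ge c(w+1)$. Using~\eqref{eq:count}, density at $0$, and Lemma~\ref{lem:T}(iii) and~(i), we obtain
\[
N_c+|I|=s_0+\mu_0\ge T(c,\mu_0)\ge T(c,\theta).
\]

\smallskip
\noindent\emph{Case 2: $u_a\le w$ for some $a<c$.} Take the largest such $a$, and write $\mu=\mu_{a+1}$. Then $\mu\ge(c-a-1)(w+1)$. By~\eqref{eq:count}, density at $a+1$, and Lemma~\ref{lem:T}(iii),
\begin{equation}\label{eq:upper}
N_c-N_{a+1}+|I|\ge T(c-a-1,\mu).
\end{equation}

To bound $N_{a+1}$, we expand $P^{(a)}$ in tests of level $a$. Its entries are of four kinds.
\begin{itemize}
\item If $\alpha_i<a$, the entry is $y^{\alpha_i}(1-y/x)$.
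\item If $\alpha_i\ge a$ and $i\notin S$, the entry lies in $y^a(y-x)\C[x,y]$.
\item If $i\in S\cap J_a$, the entry is $y^a$.
\item If $i\in S$ and $\alpha_i>a$, the entry is $y^t$, where $t=\min(\alpha_i,c)>a$.
\end{itemize}
For each entry of the last kind, write
\[
y^t=x^{t-a}\cdot y^a+y^a(y-x)\,\frac{y^{t-a}-x^{t-a}}{y-x}.
\]
By (P1), $\Phi_S(P^{(a)})$ becomes a sum of terms $x^m\Phi_S(P')$. In each of them, $(I',P')$ is a test of level $a$, where $I'$ consists of $S\cap J_a$ and the indices at which the first summand was chosen. If there are $j$ such indices, then
\[
I'\subseteq S,\qquad |I'|=|S\cap J_a|+j,\qquad m\ge j.
\]
By~\eqref{eq:clear}, at least one term has pole order at least $\theta-u_a-\mu$. For this term, (P2) shows that $\Phi_{I'}(P')\ne0$ and
\[
\pole\Phi_{I'}(P')\ \ge\ \pole\Phi_S(P')\ \ge\ \theta-u_a-\mu+j.
\]
Apply the induction hypothesis to $(I',P')$, and then Lemma~\ref{lem:T}(i), noting that $w-u_a+j\geq0$:
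\[
N_a+|S\cap J_a|+j\ \ge\ T(a,\theta-u_a-\mu+j)\ \ge\ T(a,\theta-w-\mu)+w-u_a+j.
\]
Since $N_{a+1}=N_a+|S\cap J_a|+u_a$, this says that
\begin{equation}\label{eq:lower}
N_{a+1}\ge T(a,\theta-w-\mu)+w.
\end{equation}
Adding~\eqref{eq:upper} and~\eqref{eq:lower}, and using Lemma~\ref{lem:T}(ii), gives $N_c+|I|\ge T(c,\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Apply Proposition~\ref{prop:bound} to the test of Lemma~\ref{lem:pole}. Its pole order $\theta$ is at least $e$, so
\[
k=N_d+|J_d|\ge T(d,\theta)\ge T(d,e).\qedhere
\]
\end{proof}

\section{Products of projective lines}

\subsection{Vanishing for tensor powers}
For pairs $(d_1,e_1),\ldots,(d_n,e_n)$ with $1\le e_i\le d_i$, and for $0\le q\le n$, put
\[
v_q=\prod_{i=1}^q(d_i+1),\qquad\tau_q=v_q-\prod_{i=1}^q(d_i+1-e_i).
\]
Then $0\le\tau_q<v_q$. If $v,\tau$ are the corresponding numbers for the first $q$ pairs with the $i$-th pair omitted, then
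\begin{equation}\label{eq:rec}
v_q=(d_i+1)v,\qquad\tau_q=(d_i+1)\tau+e_i(v-\tau).
\end{equation}
So neither $v_q$ nor $\tau_q$ decreases when a pair is added, or when a pair is replaced by a componentwise larger one.

As in~\cite{G2,EL93}, it is convenient to work with tensor powers rather than exterior powers.

\begin{theorem}\label{thm:tensor}
Let $X=(\P^1)^n$, $L=\cO(d_1,\ldots,d_n)$ and $B=\cO(e_1-2,\ldots,e_n-2)$. Assume that $1\le e_i\le d_i$, and that both sequences $(d_i)$ and $(e_i)$ are nondecreasing. Then, for $0\le q\le n$ and $w\ge0$,
\[
H^q(X,M_L^{\otimes k}\otimes L^w\otimes B)=0\qquad\text{whenever}\qquad 0\le k<\tau_q+w(v_q-1).
\]
\end{theorem}
\begin{proof}
We use induction on $n$, for all $q$ and $w$ at once. The range of $k$ is empty for $q=0$, which also covers $n=0$. So let $q\ge1$ and $k<\tau_q+w(v_q-1)$. Write
\[
X=\P^1\times Y,\qquad L=\cO(d_1)\boxtimes A,\qquad B=\cO(e_1-2)\boxtimes B'.
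\]
Let $v_j',\tau_j'$ be the numbers attached to the pairs $(d_2,e_2),\ldots,(d_n,e_n)$. We apply Theorem~\ref{thm:step} with
\[
d=d_1,\qquad e=wd_1+e_1,\qquad C=A^w\otimes B',\qquad v=v'_{q-1},\qquad\tau=\tau'_{q-1}.
\]
Hypothesis (H2) is the induction hypothesis on $Y$, in degree $q-1$ and with $w+u$ in place of $w$. Hypothesis (H1) is automatic for $j>n-1$. For $q\le j\le n-1$, the monotonicity noted after~\eqref{eq:rec} gives
\[
k<\tau_q+w(v_q-1)\le\tau'_j+(w+u)(v'_j-1),
\]
so (H1) also follows from the induction hypothesis. Finally, by~\eqref{eq:T} and~\eqref{eq:rec},
\[
T(d_1,wd_1+e_1)=(d_1+1)(wv+\tau)-w+e_1(v-\tau)=\tau_q+w(v_q-1)>k.
\]
Theorem~\ref{thm:step} therefore gives the vanishing.
\end{proof}

Only the case $w=0$ is used below, but the induction needs every $w\geq0$.

\begin{remark}\label{rem:filtration}
The sequence $0\to(\cO(-1)\boxtimes\cO_Y)^{\oplus d\dim W}\to M\to\cO(d)\boxtimes E\to0$ leads to a filtration of $M_L$ by sums of line bundles, of the kind used in~\cite{Pa}. Combined with the K\"unneth formula, it proves vanishing with the recursion $\tau\mapsto(d+1)\tau+e$ in place of~\eqref{eq:rec}. The two recursions agree when $e_i=d_i$ for all $i$. For $d_i=d$ and $e_i=2$, the filtration gives the threshold $2((d+1)^q-1)/d$, whereas Theorem~\ref{thm:tensor} gives $(d+1)^q-(d-1)^q$.
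\end{remark}

\subsection{Nonvanishing}
Following the approach of~\cite{EL}, we detect cohomology classes by restricting them to a subvariety of dimension $q$.

\begin{proposition}\label{prop:nonvan}
Let $X,L,B$ be as in Lemma~\ref{lem:koszul}, and let $J\subseteq\{1,\ldots,n\}$ have $q$ elements. Then $H^q(X,\wedge^kM\otimes B)\ne0$ whenever
\begin{equation}\label{eq:J}
\prod_{i\in J}(d_i+1)-\prod_{i\in J}(d_i-b_i-1)\ \le\ k\ \le\ r-\prod_{i\notin J}(d_i+1)+\prod_{i\notin J}(b_i+1).
\end{equation}
\end{proposition}
\begin{proof}
Write $X=X_1\times X_2$, where $X_1$ is the product of the factors in $J$. Let $L_j,B_j,B_j^\dagger,V_j,M_j,r_j$ denote the corresponding objects on $X_j$. Since $r=r_1+r_2+r_1r_2$, the range~\eqref{eq:J} consists of the sums $k=k_1+k_2+k_3$ with
\[
r_1+1-h^0(B_1^\dagger)\le k_1\le r_1,\qquad 0\le k_2<h^0(B_2),\qquad 0\le k_3\le r_1r_2.
\]
By Lemmas~\ref{lem:koszul} and~\ref{lem:sections},
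\begin{equation}\label{eq:top}
H^q(X_1,\wedge^{k_1}M_1\otimes B_1)\cong H^0(X_1,\wedge^{r_1-k_1}M_1\otimes B_1^\dagger)^*\ne0.
\end{equation}
Lemma~\ref{lem:sections} also gives a nonzero section $\sigma$ of $\wedge^{k_2}M_2\otimes B_2$. Choose $z\in X_2$ with $\sigma(z)\ne0$. Write $V_2=\C s\oplus U$, where $U$ is the space of sections vanishing at $z$, and choose a nonzero $f\in V_1$.

Both $M_1\otimes V_2$ and $f\otimes M_2$ are subbundles of $M\subset V_1\otimes V_2\otimes\cO_X$. Through the second inclusion, $\sigma$ defines a section $\sigma_f$ of $\wedge^{k_2}M\otimes B_2$. Consider the bundle
\[
\cA=\wedge^{k_1}(M_1\otimes s)\otimes\wedge^{k_3}(M_1\otimes U)\otimes B_1
\]
on $X_1$. Exterior multiplication with $\sigma_f$ maps the pullback of $\cA$ to $\wedge^kM\otimes B$.

On the fibre $X_1\times\{z\}$, we have $M=(M_1\otimes s)\oplus(V_1\otimes U\otimes\cO_{X_1})$. Trivialise $B_2$ at $z$. On this fibre, our map lands in the direct summand $\wedge^{k_1}M_1\otimes B_1\otimes\wedge^{k_2+k_3}(V_1\otimes U)$. It is the tensor product of the identity of $\wedge^{k_1}M_1\otimes B_1$ with the map
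\[
\gamma\colon\wedge^{k_3}(M_1\otimes U)\to\wedge^{k_2+k_3}(V_1\otimes U)\otimes\cO_{X_1}
\]
given by exterior multiplication with a fixed nonzero element of $\wedge^{k_2}(f\otimes U)$. The source of $\gamma$ is nonzero, as $k_3\le r_1r_2$. At points where $f$ does not vanish, $V_1=M_1\oplus\C f$, so $\gamma$ is injective there. Hence some linear functional on $\wedge^{k_2+k_3}(V_1\otimes U)$ has nonzero composite with $\gamma$.

Pulling back, multiplying, restricting to the fibre and applying this functional, we obtain maps
\[
H^q(X_1,\cA)\to H^q(X,\wedge^kM\otimes B)\to H^q(X_1,\wedge^{k_1}M_1\otimes B_1).
\]
Their composite is induced by a generically surjective morphism of bundles on $X_1$. Since $q=\dim X_1$, the composite is surjective. By~\eqref{eq:top}, the middle group is nonzero.
\end{proof}

\subsection{The shape of the Betti table}

\begin{theorem}\label{thm:main}
Let $X=(\P^1)^n$, $L=\cO(d_1,\ldots,d_n)$ and $B=\cO(b_1,\ldots,b_n)$ satisfy~\eqref{eq:hyp}. Then $K_{p,q}(X,B;L)\ne0$ if and only if $0\le q\le n$ and
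\[
\prod_{i=1}^q(d_i+1)-\prod_{i=1}^q(d_i-b_i-1)\ \le\ p+q\ \le\ r-\prod_{i=1}^{n-q}(d_i+1)+\prod_{i=1}^{n-q}(b_i+1).
\]
\end{theorem}
\begin{proof}
Put $k=p+q$. By Lemma~\ref{lem:koszul}, we may assume that $0\le q\le n$ and $0\le k\le r$, and we must decide when $H^q(\wedge^kM\otimes B)$ is nonzero. Note that~\eqref{eq:hyp} makes $(d_i)$ nondecreasing.

Suppose that this group is nonzero. Exterior powers are direct summands of tensor powers. So Theorem~\ref{thm:tensor}, with $w=0$ and $e_i=b_i+2$, gives the lower bound on $k$. By Lemma~\ref{lem:koszul}, the group $H^{n-q}(\wedge^{r-k}M\otimes B^\dagger)$ is also nonzero. Theorem~\ref{thm:tensor}, now with $e_i=d_i-b_i$, gives
\[
r-k\ge\prod_{i=1}^{n-q}(d_i+1)-\prod_{i=1}^{n-q}(b_i+1),
\]
which is the upper bound. In both applications, \eqref{eq:hyp} ensures that $(e_i)$ is nondecreasing and that $1\le e_i\le d_i$.

For the converse, apply Proposition~\ref{prop:nonvan} to $J=\{1,\ldots,q\}$ and to $J=\{n-q+1,\ldots,n\}$. The first interval~\eqref{eq:J} begins at the required lower bound, and the second ends at the required upper bound. They coincide if $q=0$ or $q=n$. Otherwise, a product of the numbers $d_i+1\geq3$ over a proper subset of the indices is at most $(r+1)/3$. Both intervals then contain $[(r+1)/3,\,2(r+1)/3]$, so together they cover the whole range.
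\end{proof}

\begin{corollary}\label{cor:Np}
Let $n\ge2$ and $2\le d_1\le\cdots\le d_n$. The line bundle $\cO(d_1,\ldots,d_n)$ on $(\P^1)^n$ satisfies property $N_p$ if and only if $p\le2d_1+2d_2-3$.
\end{corollary}
\begin{proof}
Take $e_i=2$ for all $i$. By Theorem~\ref{thm:main}, row $q$ begins in column $\tau_q-q$. By~\eqref{eq:rec}, this number is nondecreasing in $q$. For $q=2$, it equals $2d_1+2d_2-2$.
\end{proof}

\begin{example}
For $\cO(3,3,3)$, which embeds $(\P^1)^3$ in $\P^{63}$, the rows $q=1,2,3$ of the coordinate ring occupy the columns
\[
1\le p\le47,\qquad 10\le p\le58,\qquad 53\le p\le60.
\]
Thus $N_9$ holds and $N_{10}$ fails. The general bound of~\cite{BCR} gives $N_4$.
\end{example}

\begin{example}
For the anticanonical bundle $\cO(2,2,2)$, the three rows occupy
\[
1\le p\le17,\qquad 6\le p\le22,\qquad p=23.
\]
The first two ranges are exchanged by $p\mapsto23-p$, as they must be for a Gorenstein ring of codimension~$23$ and regularity~$3$.
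\end{example}

\section{Further directions}\label{sec:further}

\subsection{Other twists and factors of degree one}
Proposition~\ref{prop:nonvan} holds for all twists with $0\le b_i\le d_i-2$. The ordering in~\eqref{eq:hyp} is needed only for the induction in Theorem~\ref{thm:tensor}. There it ensures that the same $q-1$ factors of $Y$ control (H2) for every $u$. Without the ordering, is row $q$ still the union of the intervals~\eqref{eq:J}?

If some $d_i$ equals $1$, the answer must take a different form. For instance, the scroll given by $\cO(1,d)$ has a linear resolution. Nonvanishing results for the Segre embedding of $(\P^1)^n$ are proved in~\cite{ORS}.

\subsection{Projective spaces of higher dimension}
One would like to apply the argument of Section~\ref{sec:step} to a pencil of hyperplanes in $\P^n$, in order to approach~\eqref{eq:EL}. On a product, every layer $y^a\otimes W$ involves the same linear system $W$, which is what makes the polynomials $y^a(1-y/x)$ available in Lemma~\ref{lem:pole}. For a pencil, the $a$-th layer consists of forms of degree $d-a$ on a hyperplane, and the same lift exists only for forms vanishing on the base locus. An extension of the method would have to control the contribution of that base locus.

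\end{document}
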